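\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,dsfont,lmodern,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\1}{\mathds{1}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EX}{\mathbb{E}_{\mathbf{X}}}
\newcommand{\Hn}{{\mathcal{H}_n}}
\newcommand{\Ht}{{\widetilde{\mathcal{H}}}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
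\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A central limit theorem around the regression function for gradient boosting with adaptive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central limit theorem of \citet{DD26} describes infinitesimal gradient boosting on bounded time intervals, where its center is a population flow and not the regression function. We let the boosting time grow with the sample size, and prove that least squares boosting with softmax trees of any depth is asymptotically normal around the regression function itself. Splits and leaf values are computed from the same responses, and the learning rate may tend to zero arbitrarily slowly. On Sobolev classes of mixed smoothness, a fixed number of reruns of the algorithm gives asymptotically exact confidence intervals, whose length is minimax up to an arbitrarily slowly growing factor. In continuous time we also obtain simultaneous bands. With an earlier stopping time and a smaller learning rate, boosting attains the minimax $L^2$ rate, including its logarithmic factor. Finally, we prove the conjecture of \citet{DD24b} that the population flow converges strongly.

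The main tool is an energy estimate, uniform in time, which shows that the accumulated effect of split selection is of the same order as an ordinary smoothing bias.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and related works}

Gradient boosting \citep{F01} builds a predictor by adding small multiples of shallow regression trees, each fitted to the current residuals. It is a standard tool for tabular data, yet it comes without error bars. The basic question is whether its output $\hat F$, suitably stopped, has a tractable distribution around the regression function $F^*$. The obstacle is that every partition is chosen by looking at the responses. Thus $\hat F$ is nonlinear in the data, and the nonlinearity accumulates over a diverging number of steps.

Early stopping is known to give consistency for several versions of boosting \citep{ZY05}. For linear base learners, minimax rates go back to \citet{BY03}, and \citet{CCL26} recently constructed confidence bands for kernel gradient flow. Squared error rates close to $n^{-2/3}$ are known for penalized or constrained least squares over classes related to trees \citep{SWHL24,KG26}. These concern minimizers of a criterion, not boosting iterates.

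Two lines of work address the distribution of boosted trees. \citet{ZH22} replace the sum of trees by a running average, which converges to a kernel ridge regression. \citet{FTH25} and \citet{FTPH26} develop this idea into confidence intervals for $F^*$. Besides changing the algorithm, this theory makes two assumptions: the partitions are independent of the responses, and after finitely many steps they are drawn from a fixed law. Neither holds for ordinary boosting.

The second line keeps the usual recursion and randomizes the choice of splits by a softmax rule. \citet{DD24a} show that a differential equation, called infinitesimal gradient boosting, appears when the learning rate vanishes. \citet{DD24b} prove a law of large numbers for it on bounded time intervals. They conjecture that the limiting population flow converges strongly as time grows, and they leave open how fast the stopping time may grow with $n$. The closest work to ours is \citet{DD26}, which establishes Gaussian fluctuations of order $n^{-1/2}$ around the population flow, again on bounded intervals. At a fixed time this flow is in general at positive distance from $F^*$, so their theorem gives no confidence statement on $F^*$.

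We treat the long-time regime for these softmax trees, both for the discrete algorithm and for the differential equation. Let $\lambda$ be the learning rate, $m$ the number of trees and $t=\lambda m$. Our main result is that, if $\lambda\to0$ and $n\ll t\le n^{1+\eta}$ for a certain $\eta>0$, then at every interior point $x$,
\[
\frac{\hat F(x)-F^*(x)}{\sigma_n(x)}\xrightarrow{d}\mathcal{N}(0,1),
\qquad \sigma_n^2(x)\asymp\frac{\sqrt t\,(\log t)^{q-1}}{n}.
\]
Here $q$ is the smaller of the tree depth and the dimension, and $F^*$ ranges over a Sobolev class with interactions of order at most $q$. The dimension affects the rate only through the logarithm. To our knowledge, this is the first central limit theorem at the regression function for boosted trees whose splits and leaf values use the same responses.

The mechanism is that split scores become small as the signal is learned, so that late trees are almost totally random. For a fixed sample and a finite set of splits, this was observed by \citet{UBP23}, who used it to relate a regularized boosting algorithm to kernel ridge regression. We use essentially their kernel, which is studied in depth by \citet{DDD25}. The new difficulty is to control the trace left by the adaptive trees, uniformly in the sample size and up to times larger than $n$. The control must also hold in a norm strong enough for point evaluation.

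\subsection{Outline of the paper}

Section~\ref{sec:energy} states a deterministic perturbation bound that does not deteriorate with time. Section~\ref{sec:linear} studies linear boosting driven by totally random trees and finds the exact order of its variance.

Section~\ref{sec:main} contains the results for adaptive trees. Theorem~\ref{thm:population} proves the convergence of the population flow. Theorem~\ref{thm:linearization} shows that $\hat F-F^*$ equals a linear function of the noise plus a small remainder. From it we deduce minimax rates (Corollary~\ref{cor:rate}), the central limit theorem with confidence intervals and bands (Theorem~\ref{thm:clt}), and a root-$n$ limit for averages of the predictor (Corollary~\ref{cor:functional}). Remark~\ref{rk:scope} lists what is not covered.

The proofs are in Section~\ref{sec:proofs}. Three lemmas on function spaces are postponed to Appendix~\ref{app}.

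\subsection{Framework and notation}

\paragraph{Regression framework.}
We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)\sim\P$, where $X\in[0,1]^p$, $Y=F^*(X)+\varepsilon$ and $\E[\varepsilon\mid X]=0$. We write $\P_n$ for the empirical measure and $\EX$ for expectation given $\mathbf X=(X_1,\dots,X_n)$. The letters $y$ and $\varepsilon$ also denote the vectors of responses and errors. We equip $\mathbb R^n$ with $\langle r,r'\rangle_n=n^{-1}\sum_i r_ir'_i$. A function used as a vector stands for its values at the $X_i$. The Lebesgue measure of $A$ is $|A|$, and $\|\cdot\|_2$ is the Lebesgue $L^2$ norm.

\paragraph{Softmax trees.}
A splitting scheme $\xi$ attaches a pair $(j,u)\in\{1,\dots,p\}\times(0,1)$ to each internal node of the complete binary tree of depth $d$. Starting from $[0,1]^p$, the cell of the node is cut along coordinate $j$ at the fraction $u$ of its side, with points on the cut sent to the right. This produces leaves $A_v^\xi$, $v\in\{0,1\}^d$. The tree fitted to $r\in\mathbb R^n$ is the function
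\[
\Pi_\xi r=\sum_{v}\frac{\langle r,\1_{A_v^\xi}\rangle_n}{\P_n(A_v^\xi)}\,\1_{A_v^\xi},\qquad 0/0=0 .
\]
On $\mathbb R^n$, $\Pi_\xi$ is an orthogonal projection. Hence the seminorm $[r]=\sup_\xi\|\Pi_\xi r\|_n$ is at most $\|r\|_n$.

A candidate split has $j$ uniform and, independently, $u\sim\mathrm{Beta}(\alpha,\alpha)$. We denote by $Q_0$ the law of a scheme made of independent candidates. The softmax tree draws $K$ independent candidates at each node. It gives a candidate with daughter cells $A_0,A_1$ the score
\[
\Delta=\frac{\langle r,\1_{A_0}\rangle_n^2}{\P_n(A_0)}+\frac{\langle r,\1_{A_1}\rangle_n^2}{\P_n(A_1)},
\]
and selects one with probability proportional to $\rme^{\beta\Delta}$, where $0\le\beta<\infty$.

With respect to the candidate law, the selected split has density
\[
\E\Big[\rme^{\beta\Delta_1}\Big/\Big(K^{-1}\sum_{k=1}^K\rme^{\beta\Delta_k}\Big)\ \Big|\ \text{first candidate}\Big].
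\]
All scores lie in $[0,[r]^2]$, because any candidate can be completed into a scheme whose leaves subdivide $A_0$ and $A_1$. Multiplying over the nodes, we see that the selected scheme has a density $\varrho_r$ with respect to $Q_0$, and that for every $K$,
\begin{equation}\label{eq:density}
|\log\varrho_r(\xi)|\le 2^d\beta\,[r]^2 .
\end{equation}

\paragraph{Gradient boosting.}
Given $\lambda\in(0,1]$, the algorithm starts from the constant $F_0=n^{-1}\sum_iY_i$ and iterates
\begin{equation}\label{eq:boosting}
F_{k+1}=F_k+\lambda\,\Pi_{\xi_k}r_k,\qquad r_k=y-F_k,\qquad \xi_k\sim\varrho_{r_k}Q_0 ,
\end{equation}
with fresh randomness at each step. We put $\hat F=F_m$ and $t=\lambda m$. By convention, $\lambda=0$ refers to infinitesimal gradient boosting. In that case $\hat F$ is the value at time $t$ of the solution of $\dot F=\int\Pi_\xi(y-F)\,\varrho_{y-F}\,\rmd Q_0$ with the same initial value.

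\paragraph{Smoothness class.}
Let $q=\min(d,p)$. We denote by $\cS$ the space of functions
\[
F(x)=\phi_\varnothing+\sum_{1\le|J|\le q}\int_{1/2}^{x_J}\phi_J(u)\,\rmd u ,
\]
where $J\subset\{1,\dots,p\}$, each $u_j$, $j\in J$, runs from $1/2$ to $x_j$, the $\phi_J$ are integrable, and
\[
\|F\|_{\cS}^2=\phi_\varnothing^2+\sum_{1\le|J|\le q}\int_{(0,1)^J}\phi_J(u)^2\prod_{j\in J}\big(u_j(1-u_j)\big)^{2-\alpha}\rmd u<\infty .
\]
For $\alpha=2$ this is the Sobolev space of mixed smoothness one with interactions of order at most $q$. For $\alpha<2$ it contains that space. Sums of trees of depth $d$ cannot represent interactions of higher order.

\begin{assumption}\label{ass}
We have $\alpha>1$ and, for some constant $L$:
\begin{enumerate}[(i),nosep]
\item $X$ has a density with values in $[1/L,L]$;
\item $\E[\varepsilon^2\mid X]\ge1/L$ and $\E[\exp(\varepsilon^2/L)\mid X]\le2$;
\item $\|F^*\|_{\cS}\le L$.
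\end{enumerate}
\end{assumption}

Under (i), the condition $\alpha>1$ is the one required by \citet{DD26}. The covariates may be dependent, and neither their density nor the noise variance needs to be continuous.

Constants $c,C>0$ may change from line to line. They depend on $(p,d,\alpha,\beta,L)$, and on the compact set $D$, the level $\delta$ and the number $B$ of reruns when these are present. Unless stated otherwise, $\P$ and $K$ may vary with $n$, so the limit statements are uniform over Assumption~\ref{ass}. The effective dimension at time $s\ge1$ will be
\[
\nu(s)=\sqrt s\,\big(\log(\rme s)\big)^{q-1},\qquad\text{which satisfies } \nu(ss')\le\nu(s)\nu(s').
\]

\section{Perturbation analysis over long times}\label{sec:energy}

Let $H$ and $E$ be Hilbert spaces, together with a linear map $H\to E$ of norm at most one that we omit from the notation. Let $S:E\to H$ be its adjoint, and put $|r|=\|Sr\|_H$, so that $|r|^2=\langle Sr,r\rangle_E$. In the application, $H$ is a space of functions and the map is restriction to the sample. Throughout the paper,
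\[
s_k=1+\lambda k .
\]
For the recursion $u_{k+1}=u_k-\lambda Su_k$, the energy $\|u_k\|_H^2+s_k\|u_k\|_E^2$ stays bounded. The next result shows that this survives a perturbation whose size is governed by the solution itself. The perturbation need not be small at the start, and no regularity in $k$ is required.

\begin{proposition}[Uniform energy bound]\label{prop:energy}
Let $\Lambda\ge1$ and $0<\lambda\le(4\Lambda^3)^{-1}$. For $0\le k<m$, let $z_k\in E$, let $\Gamma_k:E\to H$ be linear, and let
\[
u_{k+1}=u_k-\lambda Su_k-\lambda\Gamma_k(u_k+z_k).
\]
Assume that, for some numbers $\theta_k\ge0$:
\begin{enumerate}[(a),nosep]
\item $\|\Gamma_kr\|_H\le\theta_k|r|$ and $\langle(S+\Gamma_k)r,r\rangle_E\ge|r|^2/\Lambda$ for all $r\in E$;
\item $\theta_k\le\Lambda-1$ and $\theta_k\le\Lambda(\|u_k\|_E^2+s_k^{-2/5})$;
\item $\|u_0\|_H\le\Lambda$ and $\sum_{k<m}\lambda s_k^{2/5}|z_k|^2\le1$.
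\end{enumerate}
Then, with a constant that depends only on $\Lambda$,
\[
\max_{k\le m}\big(\|u_k\|_H^2+s_k\|u_k\|_E^2\big)+\sum_{k<m}\lambda\big(\|u_k\|_E^2+s_k|u_k|^2\big)\le C(\Lambda).
\]
\end{proposition}

The proof uses one energy inequality twice. The first use gives a small polynomial decay of $\|u_k\|_E$, by balancing it against the growth of a stronger norm, as in the analysis of greedy approximation by \citet{DT96}. By (b), the perturbation then decays as well, and the second use gives the sharp bound.

\section{Gaussian fluctuations of linear boosting}\label{sec:linear}

\subsection{Tree kernels}

Let $\mu$ be the product of $Q_0$ and the counting measure on $\{0,1\}^d$. Under an integral against $\mu$, the letter $A$ stands for $A_v^\xi$. For a positive weight $\pi$ with $\int\pi(A)^{-1}\rmd\mu<\infty$, let $\mathcal H(\pi)$ be the space of functions
\[
f=\int\psi\,\1_A\,\rmd\mu\qquad\text{with}\qquad\|f\|_{\mathcal H(\pi)}^2=\inf_\psi\int\psi^2\,\pi(A)\,\rmd\mu<\infty .
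\]
It is the reproducing kernel Hilbert space of the bounded kernel $\int\1_A(x)\1_A(x')\pi(A)^{-1}\rmd\mu$. The volume of a leaf is a product of $d$ independent Beta variables, so
\begin{equation}\label{eq:moments}
\int|A|^{-\gamma}\,\rmd\mu<\infty\qquad\text{for }\gamma<\alpha .
\end{equation}
We use three spaces, the last two for $\alpha>1$:
\begin{itemize}[nosep]
\item $\mathcal H$, with weight $1$;
\item $\Ht$, with weight $|A|^\gamma$, where $\gamma=(1+\alpha)/2$ from now on;
\item $\Hn$, with weight $\pi_n(A)=\P_n(A)$ if $\P_n(A)>0$, and $\pi_n(A)=|A|$ otherwise.
\end{itemize}

Put $\chi_A=\1_A/\sqrt{\pi_n(A)}$, so that $\|\chi_A\|_n\le1$. The mean of a totally random tree is
\[
Sr=\int\Pi_\xi r\,\rmd Q_0=\int\langle r,\chi_A\rangle_n\,\chi_A\,\rmd\mu=\frac1n\sum_{i=1}^nr_i\,k_n(X_i,\cdot),
\]
where $k_n$ is the kernel of $\Hn$. Therefore $\langle Sr,f\rangle_{\Hn}=\langle r,f\rangle_n$, and
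\[
|r|^2:=\|Sr\|_{\Hn}^2=\int\|\Pi_\xi r\|_n^2\,\rmd Q_0\le\|r\|_n^2 .
\]
We are thus in the setting of Section~\ref{sec:energy} with $H=\Hn$ and $E=\mathbb R^n$. On both spaces $S$ is self-adjoint with $0\le S\le I$, and it has the same nonzero eigenvalues.

A \emph{functional} $\ell$ will mean integration against a finite signed measure on $[0,1]^p$, which may depend on $\mathbf X$. If $g_\ell$ is its representer in $\Hn$, we define
\begin{equation}\label{eq:N}
N_\ell(s)=\sup_{f\in\Hn\setminus\{0\}}\frac{\ell(f)^2}{\|f\|_n^2+s^{-1}\|f\|_{\Hn}^2}=\big\langle g_\ell,\,s(I+sS)^{-1}g_\ell\big\rangle_{\Hn}.
\end{equation}
For evaluation at $x$ we use the subscript $x$ in place of $\ell$.

\subsection{Large sample asymptotics}

The next result gives the exact order of $N_x$ in the interior of the cube. We let $\omega(x)=\prod_j(x_j(1-x_j))^{-1/2}$, and we let $\eta\in(0,1/10]$ be the constant of Lemma~\ref{lem:Htilde}. It depends only on $(p,d,\alpha)$.

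\begin{proposition}\label{prop:design}
Under Assumption~\ref{ass}, there are $\mathbf X$-measurable events $\mathcal A_n$ with $\mathbb P(\mathcal A_n)\to1$ on which $\P_n[\omega]\le C$ and, for all $1\le s\le n^{1+2\eta}$:
\begin{enumerate}[(i),nosep]
\item $\|f\|_{\Ht}\le C\|f\|_{\Hn}$ and $\|f\|_2^2\le C(\|f\|_n^2+s^{-1}\|f\|_{\Hn}^2)$ for all $f\in\Hn$;
\item $N_x(s)\le C\omega(x)\nu(s)$ and $N_x(s)\le Cs^{1-3\eta}\le Cn^{1-\eta}$ for all $x$;
\item $N_x(s)\ge c\,\nu(s)$ for all $x$ in any given compact set $D\subset(0,1)^p$.
\end{enumerate}
\end{proposition}

Consider now linear boosting of the noise: $Z_0=0$ and $Z_{k+1}=Z_k+\lambda S(\varepsilon-Z_k)$. Its value at time $t$ is
\[
Z=\varphi(S)S\varepsilon,\qquad\varphi(a)=\frac{1-(1-\lambda a)^m}{a}.
\]
For $\lambda=0$ we define $Z$ in the same way with $\varphi(a)=(1-\rme^{-ta})/a$. In both cases $1-\rme^{-ta}\le a\varphi(a)\le\min(1,ta)$ on $[0,1]$, so that
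\begin{equation}\label{eq:filter}
\frac{t}{1+ta}\le\varphi(a)\le\min\Big(t,\frac1a\Big)\le\frac{2t}{1+ta}.
\end{equation}
For a functional $\ell$ we have $\ell(Z)=\langle w_\ell,\varepsilon\rangle_n$, with weights $w_\ell=\varphi(S)g_\ell$ that depend only on $\mathbf X$.

\begin{proposition}\label{prop:weights}
Let Assumption~\ref{ass} hold and $1\le t\le n^{1+\eta}$. On $\mathcal A_n$,
\[
\|w_\ell\|_n^2\le2N_\ell(t)\qquad\text{and}\qquad\max_iw_\ell(X_i)^2\le Cn^{1-\eta}N_\ell(t).
\]
Moreover, for $D\subset(0,1)^p$ compact and $n$ large, uniformly in $x\in D$,
\[
\|w_x\|_n^2\asymp\nu(t)\qquad\text{and}\qquad\sigma_n^2(x):=\EX[Z(x)^2]\asymp\nu(t)/n .
\]
\end{proposition}

In particular, no single observation has a dominant weight, and $Z(x)/\sigma_n(x)$ is asymptotically standard normal by Lyapunov's theorem.

\section{Gaussian fluctuations of boosting with adaptive trees}\label{sec:main}

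\subsection{Convergence of the population flow}

This subsection does not need Assumption~\ref{ass}. Let $\mathscr L(z,y)\ge0$ be a loss that is convex and twice differentiable in $z$, with $\partial_1^2\mathscr L\le L$ and $\P[\mathscr L(0,y)]<\infty$. Write $\mathcal R(F)=\P[\mathscr L(F(x),y)]$. The population flow starts from a constant and solves
\[
\dot F_t=\int\Pi_\xi r_t\,\varrho_{r_t}\,\rmd Q_0,\qquad r_t(x,y)=-\partial_1\mathscr L(F_t(x),y),
\]
where $\Pi_\xi$ and $\varrho$ are computed with $\P$ in place of $\P_n$. The vector field is locally Lipschitz with linear growth on $L^2(\P)$, so the solution is global. Let $L_d^2\subset L^2(\P)$ be the closed span of the functions of at most $d$ covariates, and $\mathcal P_d$ the orthogonal projection onto it.

\begin{theorem}\label{thm:population}
For every such $\P$ and all $\alpha>0$, $0\le\beta<\infty$ and $K\ge1$, we have $\mathcal R(F_t)\to\inf_{L_d^2}\mathcal R$ as $t\to\infty$. In particular, for the square loss, $F_t\to\mathcal P_dF^*$ strongly in $L^2(\P)$.
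\end{theorem}

The second statement is part (i) of the conjecture that closes Section~2 of \citet{DD24b}. They proved it for $\beta=0$, and obtained weak convergence for $\beta>0$. The first statement is the analogue of their part (ii) for the leaf values of \citet{DD26}. We do not treat the Newton leaf values used in the earlier paper for other losses. The proof adapts the argument of \citet{J87} for projection pursuit.

\subsection{Large sample asymptotics}

In the rest of this section, Assumption~\ref{ass} holds and $(t,\lambda)$ depends on $n$ with
\begin{equation}\label{eq:regime}
t\to\infty,\qquad t\le n^{1+\eta},\qquad\lambda\to0 .
\end{equation}
The value $\lambda=0$ is allowed.

\subsubsection{Linearization and minimax rates}

\begin{theorem}\label{thm:linearization}
Let $h=\hat F-F^*-Z$. For every $\delta>0$ there are a constant $C$ and events $\mathcal B_n\subset\mathcal A_n$ with $\liminf\mathbb P(\mathcal B_n)\ge1-\delta$ such that, for every functional $\ell$,
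\begin{align}
\EX\big[\1_{\mathcal B_n}\ell(h)^2\big]&\le C\,N_\ell(t)\Big(\frac1t+\frac\lambda n\Big),\label{eq:lin1}\\
\EX\big[\1_{\mathcal B_n}\|h\|_2^2\big]&\le\frac Ct+C\lambda\,\nu(t)\Big(\frac1t+\frac1n\Big).\label{eq:lin2}
\end{align}
If $\lambda=0$, then on $\mathcal B_n$ we have $\ell(h)^2\le CN_\ell(t)/t$ for all $\ell$ simultaneously.
\end{theorem}

The remainder $h$ contains the smoothing bias, the effect of split selection and the randomness of the algorithm. At an interior point the variance of $Z(x)$ is of order $N_x(t)/n$. By \eqref{eq:lin1}, the relative squared size of the remainder is at most of order $n/t+\lambda$.

\begin{corollary}\label{cor:rate}
We have
\[
\|\hat F-F^*\|_2^2=O_{\mathbb P}\Big(\frac1t+\frac{\nu(t)}n+\frac{\lambda\nu(t)}t\Big),
\]
so $\hat F$ is consistent throughout the regime \eqref{eq:regime}. If $t\nu(t)\asymp n$ and $\lambda\le1/\nu(t)$, then
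\begin{equation}\label{eq:minimax}
\|\hat F-F^*\|_2^2=O_{\mathbb P}\big(n^{-2/3}(\log n)^{2(q-1)/3}\big).
\end{equation}
\end{corollary}

With $\lambda\asymp1/\nu(t)$, the number of trees in \eqref{eq:minimax} is of order $n$.

\subsubsection{Central limit theorem and confidence sets}

The variance can be estimated by running the algorithm again. Fix $B\ge1$ and draw independent uniform signs $\zeta_i^b$, for $i\le n$ and $1\le b\le B$. Let $\hat F^b$ be the output of boosting, with the same parameters and covariates, applied to the responses $\zeta_i^b(Y_i-\hat F(X_i))$. Put
\[
\hat\sigma^2(x)=\frac1B\sum_{b=1}^B\hat F^b(x)^2 .
\]
This combines the wild bootstrap \citep{W86} with the Student calibration for few resamples of \citet{L22}.

\begin{theorem}\label{thm:clt}
\begin{enumerate}[(i)]
\item If $t/n\to\infty$, then for every $x\in(0,1)^p$,
\[
\frac{\hat F(x)-F^*(x)}{\sigma_n(x)}\xrightarrow{d}\mathcal N(0,1)\qquad\text{and}\qquad\frac{\hat F(x)-F^*(x)}{\hat\sigma(x)}\xrightarrow{d}\mathrm{Student}(B).
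\]
The resulting Student interval for $F^*(x)$ has asymptotically exact coverage and length $O_{\mathbb P}(\sqrt{\nu(t)/n})$.
\item If $x$ is a new independent draw of $X$, the same conclusions hold under the weaker conditions $t\nu(t)/n\to\infty$ and $\lambda n/t\to0$.
\item Let $\lambda=0$ and $t/(n\log n)\to\infty$, and let $D\subset(0,1)^p$ be compact and nonempty. Let $U_{(k)}$ be the $k$-th smallest of the numbers $U_b=\sup_D|\hat F^b|$, $1\le b\le B$. Then
\[
\mathbb P\big(|\hat F(x)-F^*(x)|\le U_{(k)}\text{ for all }x\in D\big)\longrightarrow\frac k{B+1},
\]
and $U_{(k)}=O_{\mathbb P}(\sqrt{\nu(t)\log n/n})$.
\end{enumerate}
\end{theorem}

Let $t/n$ diverge slowly in (i). The length of the interval is then $n^{-1/4}(\log n)^{(q-1)/2}$, up to a factor that grows as slowly as we wish. In (ii) it is $n^{-1/3}(\log n)^{(q-1)/3}$, up to such a factor. The next result shows that \eqref{eq:minimax} and the length in (i) cannot be improved. Its first part is classical for tensor product Sobolev spaces \citep{L00}.

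\begin{proposition}\label{prop:lower}
Let $X$ be uniform, let $\varepsilon$ be standard normal and independent of $X$, and let $F^*$ range over the unit ball of $\cS$.
\begin{enumerate}[(i),nosep]
\item No estimator satisfies \eqref{eq:minimax} uniformly in $F^*$ with $o_{\mathbb P}$ in place of $O_{\mathbb P}$.
\item Fix $x\in(0,1)^p$ and an interval for $F^*(x)$ whose uniform asymptotic coverage is at least $3/4$. Under $F^*=0$ and for large $n$, its length is at least $c\,n^{-1/4}(\log n)^{(q-1)/2}$ with probability at least $1/4$.
\end{enumerate}
\end{proposition}

The predictor used in Theorem~\ref{thm:clt}(i) also estimates averages of $F^*$ at the parametric rate. No debiasing step and no smoothness of the weight function are needed.

\begin{corollary}\label{cor:functional}
Let $\P$ be fixed and $t/n\to\infty$. For every square integrable function $g$ of the covariates,
\[
\sqrt n\,\P\big[g\,(\hat F-F^*)\big]=\frac1{\sqrt n}\sum_{i=1}^n(\mathcal P_dg)(X_i)\,\varepsilon_i+o_{\mathbb P}(1).
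\]
\end{corollary}

\begin{remark}\label{rk:scope}
For $\lambda>0$, the proofs use the split rule only through \eqref{eq:density}. The constants do not depend on $K$, and $\beta$ is arbitrary. They do grow with $\beta$, however, and the pure argmax rule $\beta=\infty$ is not covered. That rule is invariant under rescaling of the residuals, so its trees do not approach the law $Q_0$ as the scores decrease. Apart from Theorem~\ref{thm:population}, we also do not treat $\alpha\le1$, a constant learning rate, or losses other than the square loss.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries on probability inequalities}

We use the following three results.

\emph{Relative deviations} \citep[Theorem~5.1]{BBL05}. Hyperrectangles cut out at most $(N+1)^{2p}$ subsets of $N$ points. Hence, with the supremum over hyperrectangles of positive probability,
\begin{equation}\label{eq:VC}
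\mathbb P\Big(\sup_A\frac{\P(A)-\P_n(A)}{\sqrt{\P(A)}}>a\Big)\le4(2n+1)^{2p}\rme^{-na^2/4}.
\end{equation}

\emph{Matrix Bernstein inequality} \citep[Theorem~1.4]{T12}. Let $W_i$ be independent centered symmetric $N\times N$ matrices with $\|W_i\|\le b$ and $\|\sum_i\E W_i^2\|\le v$. Then
\begin{equation}\label{eq:bernstein}
\mathbb P\Big(\Big\|\sum_iW_i\Big\|\ge a\Big)\le2N\exp\Big(-\frac{a^2}{2v+2ba/3}\Big).
\end{equation}

\emph{Gaussian approximation} \citep[Proposition~2.1 and Lemma~A.1]{CCK17}. Let $W_1,\dots,W_n$ be independent centered vectors in $\mathbb R^N$, and let $b_n\ge1$. Assume that, for all $i,j$ and for $k=1,2$,
\[
\frac1n\sum_i\E W_{ij}^2\ge c,\qquad\frac1n\sum_i\E|W_{ij}|^{2+k}\le b_n^k,\qquad\E\,\rme^{|W_{ij}|/b_n}\le2 .
\]
Then the probabilities that $n^{-1/2}\sum_iW_i$ and its Gaussian analogue give to any hyperrectangle differ by at most $C(b_n^2\log^7(Nn)/n)^{1/6}$. Moreover, the distribution function of the sup norm of the Gaussian vector is $C\sqrt{\log(2N)}$-Lipschitz.

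\subsection{Proofs related to Section~\ref{sec:energy}}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Constants depend only on $\Lambda$. We drop the index $k$ on the right-hand sides.

\emph{Step 1. An energy inequality.}
Write $u_{k+1}=u-\lambda v$ with $v=(S+\Gamma)u+\Gamma z$. Then $\|v\|_E\le\|v\|_H\le\Lambda|u|+\theta|z|$, and the bound on $\lambda$ gives
\[
\lambda\|v\|_H^2\le\frac{|u|^2}{2\Lambda}+\theta^2|z|^2 .
\]
Since $|\langle u,\Gamma z\rangle_E|=|\langle Su,\Gamma z\rangle_H|\le\theta|u||z|$, we have
\[
\langle u,v\rangle_E\ge\frac{|u|^2}{\Lambda}-\theta|u||z|,\qquad\langle u,v\rangle_H\ge\|u\|_E^2-\theta\|u\|_H(|u|+|z|).
\]
Expanding the squares and using $2\theta|u||z|\le|u|^2/(2\Lambda)+2\Lambda\theta^2|z|^2$, we get
\begin{align*}
\lambda^{-1}\big(\|u_{k+1}\|_E^2-\|u_k\|_E^2\big)&\le-\frac{|u|^2}\Lambda+3\Lambda\theta^2|z|^2,\\
\lambda^{-1}\big(\|u_{k+1}\|_H^2-\|u_k\|_H^2\big)&\le-2\|u\|_E^2+2\theta\|u\|_H(|u|+|z|)+\frac{|u|^2}{2\Lambda}+\theta^2|z|^2 .
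\end{align*}
For $a\ge1$, let $\mathcal E_k=\|u_k\|_H^2+as_k\|u_k\|_E^2$. We use $s_k\le s_{k+1}\le2s_k$ together with
\[
2\theta\|u\|_H|u|\le\frac{as}{4\Lambda}|u|^2+\frac{4\Lambda\theta^2}{as}\|u\|_H^2,\qquad2\theta\|u\|_H|z|\le s^{-6/5}\|u\|_H^2+s^{6/5}\theta^2|z|^2 .
\]
This gives
\begin{equation}\label{eq:energy}
\frac{\mathcal E_{k+1}-\mathcal E_k}\lambda\le(a-2)\|u\|_E^2-\frac{as}{4\Lambda}|u|^2+\Big(\frac{4\Lambda\theta^2}{as}+s^{-6/5}\Big)\|u\|_H^2+8\Lambda a\,s^{6/5}\theta^2|z|^2 .
\end{equation}

\emph{Step 2. Polynomial decay.}
Take $a=4\Lambda^3+10$ and $\kappa=2/a\le1/5$. Then $a-2=(1-\kappa)a$ and $4\Lambda\theta^2/a\le1-\kappa$. So \eqref{eq:energy} yields
\[
\mathcal E_{k+1}\le\Big(1+\frac{\lambda(1-\kappa)}{s_k}+\lambda s_k^{-6/5}\Big)\mathcal E_k+C\lambda s_k^{6/5}|z_k|^2 .
\]
We have $\sum_{j\le i<k}\lambda/s_i\le1+\log(s_k/s_j)$ and $\sum_i\lambda s_i^{-6/5}\le6$. Iterating, and using (c) with $1/5+\kappa\le2/5$,
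\[
\mathcal E_k\le Cs_k^{1-\kappa}\Big(\mathcal E_0+\sum_{j<k}\lambda s_j^{1/5+\kappa}|z_j|^2\Big)\le Cs_k^{1-\kappa}.
\]
Hence $\|u_k\|_E^2\le Cs_k^{-\kappa}$, and $\theta_k\le Cs_k^{-\kappa}$ by (b).

\emph{Step 3. The sharp bound.}
Now take $a=1$. By (b) and the bound $\|u\|_E\le C$,
\[
s^{6/5}\theta^2\le Cs^{2/5}\big(s^{4/5}\|u\|_E^4+1\big)\le Cs^{2/5}(\mathcal E_k+1).
\]
Therefore \eqref{eq:energy} gives
\[
\mathcal E_{k+1}+\lambda\|u_k\|_E^2+\frac{\lambda s_k}{4\Lambda}|u_k|^2\le\mathcal E_k+\lambda c_k(1+\mathcal E_k),
\]
with $c_k=C(s_k^{-1-2\kappa}+s_k^{-6/5}+s_k^{2/5}|z_k|^2)$. Since $\sum_{k<m}\lambda c_k\le C$, the sequence $\mathcal E_k$ is bounded by a constant. Summing the last display over $k$ bounds the remaining terms.
\end{proof}

\subsection{Proofs related to Section~\ref{sec:linear}}

\begin{proof}[Proof of Proposition~\ref{prop:design}]
Since $\P[\omega^{3/2}]\le C$, the weak law of large numbers gives $\P_n[\omega]\le C$ with probability tending to one.

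\emph{Step 1. Comparison of weights.}
Apply \eqref{eq:VC} with $a=\frac12(n^{-1/\gamma}/L)^{1/2}$ and recall that $\gamma>1$. With probability tending to one, $\P_n(A)\ge|A|/(2L)$ for all hyperrectangles with $|A|>n^{-1/\gamma}$. If $|A|\le n^{-1/\gamma}$, then $|A|^\gamma\le\min(1/n,|A|)\le\pi_n(A)$. So $|A|^\gamma\le C\pi_n(A)$ for all $A$, which gives $\|f\|_{\Ht}\le C\|f\|_{\Hn}$.

\emph{Step 2. Comparison of empirical and population norms.}
This step follows a standard argument for kernel methods; see for instance \citet{FS20}. Let $T=n^{1+2\eta}$, and give $\Ht$ the Hilbert norm
\[
\|f\|_T^2=\P[f^2]+T^{-1}\|f\|_{\Ht}^2 .
\]
Let $\Phi(x)$ represent evaluation at $x$ for this norm. By Lemma~\ref{lem:Htilde},
\begin{equation}\label{eq:feature}
\|\Phi(x)\|_T^2\le CT^{1-3\eta}\le Cn^{1-\eta},\qquad\|\Phi(x)-\Phi(x')\|_T\le C\sqrt T\,|x-x'|^\kappa .
\end{equation}
Put $\Sigma=\P[\Phi\otimes\Phi]\le I$ and $\Sigma_n=\P_n[\Phi\otimes\Phi]$. By \eqref{eq:feature}, rounding $x$ to a grid with $n^C$ points changes both operators by $o(1)$ in operator norm, if $C$ is large. The rounded operators act on a space of dimension at most $n^C$. For them, \eqref{eq:bernstein} applies with $b=Cn^{1-\eta}$, $v=Cn^{2-\eta}$ and $a=n/4$. Thus $\|\Sigma_n-\Sigma\|\le1/2$ with probability tending to one, that is,
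\begin{equation}\label{eq:norms}
\big|\,\|f\|_n^2-\P[f^2]\,\big|\le\tfrac12\|f\|_T^2\qquad\text{for all }f\in\Ht .
\end{equation}
We let $\mathcal A_n$ be the intersection of the three events above.

\emph{Step 3. Conclusion.}
By \eqref{eq:norms}, $\P[f^2]\le2\|f\|_n^2+T^{-1}\|f\|_{\Ht}^2$. With Step~1 this proves (i), and then (ii) follows from Lemma~\ref{lem:Htilde}. For (iii), take the function $f\in V_s$ attached to $x$ in Lemma~\ref{lem:test}. Its norms in $\Hn$ and $\Ht$ are at most its norm in $\mathcal H$, because the weights are at most one. By \eqref{eq:norms} and $s\le T$,
\[
\|f\|_n^2+s^{-1}\|f\|_{\Hn}^2\le C\|f\|_2^2\le Cf(x)^2/\nu(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
We have $\|w_\ell\|_n^2=\langle g_\ell,S\varphi(S)^2g_\ell\rangle_{\Hn}$. So \eqref{eq:N} and \eqref{eq:filter} give $\|w_\ell\|_n^2\le2N_\ell(t)$, and likewise $t^{-1}\|w_\ell\|_{\Hn}^2\le2N_\ell(t)$. Hence
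\[
w_\ell(X_i)^2\le4N_{X_i}(t)N_\ell(t)\le Cn^{1-\eta}N_\ell(t).
\]
For the lower bound, let $b>1$. By \eqref{eq:filter}, for $a\in[0,1]$,
\[
\frac t{1+ta}-\frac t{1+bta}=\frac{(b-1)t^2a}{(1+ta)(1+bta)}\le b\,a\varphi(a)^2 .
\]
As soon as $bt\le n^{1+2\eta}$, Proposition~\ref{prop:design} therefore gives, for $x\in D$,
\[
b\|w_x\|_n^2\ge N_x(t)-\frac{N_x(bt)}b\ge\Big(c-C\,\frac{\nu(b)}b\Big)\nu(t).
\]
We fix $b$ so large that the bracket exceeds $c/2$. Finally, $\sigma_n^2(x)\asymp\|w_x\|_n^2/n$ by Assumption~\ref{ass}(ii).
\end{proof}

\subsection{Proofs related to Section~\ref{sec:main}}

\subsubsection{The population flow}

\begin{proof}[Proof of Theorem~\ref{thm:population}]
Norms and inner products are those of $L^2(\P)$. We have
\[
\frac{\rmd}{\rmd t}\mathcal R(F_t)=-\int\|\Pi_\xi r_t\|^2\varrho_{r_t}\,\rmd Q_0\le0 .
\]
A nonnegative loss with $\partial_1^2\mathscr L\le L$ satisfies $(\partial_1\mathscr L)^2\le2L\mathscr L$, so $\|r_t\|^2\le2L\mathcal R(F_0)$. The proof of \eqref{eq:density} applies to $\P$, and gives $1/\Lambda\le\varrho_{r_t}\le\Lambda$ for some constant $\Lambda$. Hence $I_t=\int\|\Pi_\xi r_t\|^2\rmd Q_0$ is integrable on $[0,\infty)$. By the Cauchy--Schwarz inequality,
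\[
|\langle r_t,F_t-F_0\rangle|\le\Lambda\int_0^t\sqrt{I_tI_s}\,\rmd s\le C\sqrt{tI_t}.
\]
For $G=\int\psi\1_A\,\rmd\mu\in\mathcal H$ we also have $|\langle r_t,G\rangle|\le\|\psi\|_{L^2(\mu)}\sqrt{I_t}$, and constants belong to $\mathcal H$. By convexity,
\[
\mathcal R(F_t)-\mathcal R(G)\le\langle r_t,G-F_t\rangle\le C_G\sqrt{(1+t)I_t}.
\]
Since $I_t$ is integrable, $\liminf_{t\to\infty}(1+t)I_t=0$. The risk is nonincreasing, so its limit is at most $\mathcal R(G)$. Now $F_t\in L_d^2$, the risk is continuous on $L^2(\P)$, and $\mathcal H$ is dense in $L_d^2$ by Lemma~\ref{lem:representation}. This proves the first claim. For the loss $\frac12(z-y)^2$, the excess risk over $L_d^2$ equals $\frac12\|F_t-\mathcal P_dF^*\|^2$.
\end{proof}

\subsubsection{Linearization}

Let $R=I-\lambda S$, acting on vectors and on bounded functions. A single tree is discontinuous and in general does not belong to $\Hn$. The next lemma describes how $R$ damps its leaves, on average over $\mu$.

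\begin{lemma}\label{lem:smoothing}
For $0<\lambda\le1$, $k\ge1$ and every functional $\ell$,
\[
\sum_{i<k}\lambda\int\ell(R^i\chi_A)^2\,\rmd\mu\le2N_\ell(s_k),\qquad\int\max_{k/2-1<i<k}\ell(R^i\chi_A)^2\,\rmd\mu\le C\,\frac{N_\ell(s_k)}{s_k}.
\]
\end{lemma}

\begin{proof}
The representer of $\ell$ is $g=\int\ell(\chi_A)\chi_A\,\rmd\mu$, so $\|g\|_{\Hn}^2=\ell(g)=\int\ell(\chi_A)^2\rmd\mu$. For a polynomial $Q$, the map $\ell\circ Q(S)$ is again a functional, with representer $Q(S)g$. Thus
\begin{equation}\label{eq:isometry}
\int\ell\big(Q(S)\chi_A\big)^2\,\rmd\mu=\|Q(S)g\|_{\Hn}^2 .
\end{equation}
The first bound follows, because $\sum_{i<k}\lambda(1-\lambda a)^{2i}\le\min(s_k,1/a)\le2s_k/(1+s_ka)$.

For the second bound, let $i$ range over $k/2-1<i<k$. By telescoping,
\[
\max_i|\ell(R^i\chi_A)|\le|\ell(R^k\chi_A)|+\sum_i\lambda|\ell(SR^i\chi_A)|.
\]
For $i>k/2-1$ and $a\in[0,1]$, we have $(1-\lambda a)^i\le\rme^{3/2}\rme^{-s_ka/2}\le C(1+s_ka)^{-3/2}$. So $\|R^kg\|_{\Hn}$ and $s_k\|SR^ig\|_{\Hn}$ are at most
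\[
C\|(I+s_kS)^{-1/2}g\|_{\Hn}=C\sqrt{N_\ell(s_k)/s_k}.
\]
We conclude by \eqref{eq:isometry}, Minkowski's inequality and $\lambda k\le s_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linearization}]
In view of the bootstrap, we use only two properties of the noise vector:
\begin{equation}\label{eq:noise}
\EX\big[\langle\varepsilon,v\rangle_n^2\big]\le\frac Cn\|v\|_n^2\ \text{ for all }v\in\mathbb R^n,\qquad t^{2/5}[\varepsilon]^2\xrightarrow{\mathbb P}0 .
\end{equation}
Both follow from Assumption~\ref{ass}. For the second, note that $[\varepsilon]^2\le2^d\sup_A\langle\varepsilon,\chi_A\rangle_n^2$. Given $\mathbf X$, the supremum involves at most $(n+1)^{2p}$ sub-Gaussian variables with variance proxy $C/n$. Hence $[\varepsilon]^2=O_{\mathbb P}(\log n/n)$. We also note that $t\le n^{11/10}$ implies
\begin{equation}\label{eq:small}
t^{2/5}\nu(t)/n\to0 .
\end{equation}
We take $n$ large throughout, and assume $\lambda>0$ in Steps 2--5.

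\emph{Step 1. A good event for the data.}
Let $\Xi=2\langle\varepsilon,tS(I+tS)^{-1}\varepsilon\rangle_n$. On $\Hn$ we have $S=n^{-1}\sum_ig_{X_i}\otimes g_{X_i}$, so the trace of $tS(I+tS)^{-1}$ equals $n^{-1}\sum_iN_{X_i}(t)$. Diagonalizing $S$ and using \eqref{eq:noise}, we get $\EX[\Xi]\le C\nu(t)/n$ on $\mathcal A_n$. Similarly $\E\|\varepsilon\|_n^2\le C$.

Since $\E[\pi_n(A)]\le(L+1)|A|$, Lemma~\ref{lem:representation} gives
\begin{equation}\label{eq:Fnorm}
\E\|F\|_{\Hn}^2\le C\|F\|_{\cS}^2\qquad\text{for }F\in\cS .
\end{equation}
We can thus choose a constant $C_0$ such that
\[
\mathcal G=\mathcal A_n\cap\big\{\|F^*\|_{\Hn}+\|\varepsilon\|_n\le C_0\big\}\cap\big\{(2t)^{2/5}([\varepsilon]^2+\Xi)\le1/8\big\}
\]
satisfies $\liminf\mathbb P(\mathcal G)\ge1-\delta$. This event does not depend on $\lambda$.

For $\lambda>0$ and $k\le m$, both $\|\varepsilon-R^k\varepsilon\|_n^2$ and $\sum_{j<m}\lambda|R^j\varepsilon|^2$ are at most $\langle\varepsilon,S\varphi(S)\varepsilon\rangle_n\le\Xi$. Since $s_m\le2t$, we have on $\mathcal G$
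\begin{equation}\label{eq:goodnoise}
\max_{k\le m}s_k^{2/5}[R^k\varepsilon]^2\le\frac14,\qquad\sum_{k<m}\lambda s_k^{2/5}|R^k\varepsilon|^2\le\frac14 .
\end{equation}

The norm $\|r_k\|_n$ is nonincreasing along \eqref{eq:boosting}, so $\|r_k\|_n\le\|y\|_n\le C_0$ on $\mathcal G$. By \eqref{eq:density} there is a constant $\Lambda$ such that, on $\mathcal G$,
\begin{equation}\label{eq:theta}
1/\Lambda\le\varrho_{r_k}\le\Lambda,\qquad\theta_k:=\sup_\xi|\varrho_{r_k}(\xi)-1|\le C[r_k]^2 .
\end{equation}
Define $\Gamma_kr=\int(\varrho_{r_k}-1)\Pi_\xi r\,\rmd Q_0$. By the definition of the norm of $\Hn$,
\[
\|\Gamma_kr\|_{\Hn}^2\le\int(\varrho_{r_k}-1)^2\|\Pi_\xi r\|_n^2\,\rmd Q_0\le\theta_k^2|r|^2 .
\]
Moreover $\langle(S+\Gamma_k)r,r\rangle_n=\int\|\Pi_\xi r\|_n^2\varrho_{r_k}\rmd Q_0\ge|r|^2/\Lambda$. So condition (a) of Proposition~\ref{prop:energy} holds on $\mathcal G$.

\emph{Step 2. Separating the drift from the martingale.}
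Let $\mathscr F_k$ be generated by the data and $\xi_0,\dots,\xi_{k-1}$. The function $W_k=\Pi_{\xi_k}r_k-(S+\Gamma_k)r_k$ has mean zero given $\mathscr F_k$. Put $h_k=F^*+Z_k-F_k$, so that $h=-h_m$. On the sample $r_k=R^k\varepsilon+h_k$, and therefore
\[
h_{k+1}=h_k+\lambda SR^k\varepsilon-\lambda\Pi_{\xi_k}r_k=Rh_k-\lambda\Gamma_kr_k-\lambda W_k .
\]
We define jointly a process $M_k$ and a stopping time $\tau$ by $M_0=0$ and
\[
M_{k+1}=RM_k-\lambda W_k\1_{\{k<\tau\}},\qquad V_k=s_k^{2/5}\|M_k\|_n^2+\sum_{j<k}\lambda s_j^{2/5}|M_j|^2,
\]
with $\tau=\inf\{k:V_k>1/4\}$ on $\mathcal G$ and $\tau=0$ off $\mathcal G$.

Let $u_k=h_k-M_k$ and $z_k=R^k\varepsilon+M_k$. Then $r_k=u_k+z_k$ and, for $k<\tau$,
\[
u_{k+1}=u_k-\lambda Su_k-\lambda\Gamma_k(u_k+z_k),\qquad u_0=F^*-F_0 .
\]
The constant function $1$ has squared norm at most $\int\pi_n(A)\rmd\mu\le2$, so $\|u_0\|_{\Hn}\le3C_0$ on $\mathcal G$.

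For $k<\tau$, both $s_k^{2/5}[M_k]^2$ and $\sum_{j\le k}\lambda s_j^{2/5}|M_j|^2$ are at most $V_k\le1/4$. With \eqref{eq:goodnoise}, this gives
\[
[z_k]^2\le s_k^{-2/5}\ \text{ for }k<\tau\wedge m,\qquad\sum_{k<\tau\wedge m}\lambda s_k^{2/5}|z_k|^2\le1 .
\]
By \eqref{eq:theta}, $\theta_k\le C(\|u_k\|_n^2+s_k^{-2/5})$ for these $k$. After increasing $\Lambda$, Proposition~\ref{prop:energy} applies to each trajectory up to time $\tau\wedge m$. On $\mathcal G$ it gives
\begin{equation}\label{eq:ubound}
\max_{k\le\tau\wedge m}\big(\|u_k\|_{\Hn}^2+s_k\|u_k\|_n^2\big)+\sum_{k<\tau\wedge m}\lambda\big(\|u_k\|_n^2+s_k^{2/5}|r_k|^2\big)\le C .
\end{equation}

\emph{Step 3. Second moments of the martingale part.}
We work on $\mathcal A_n$. For a cell $A$, let $\Delta_k(A)=\EX[\1_{\{k<\tau\}}\langle r_k,\chi_A\rangle_n^2]\le C_0^2$, and define the finite number
\[
\Omega=\sup_A\Big(\max_{k<m}s_k\Delta_k(A)+\sum_{k<m}\lambda\Delta_k(A)\Big).
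\]
The terms of $M_k=-\lambda\sum_{j<k}R^{k-1-j}W_j\1_{\{j<\tau\}}$ are martingale differences. Each tree has $2^d$ leaves, and $\varrho_{r_j}\le\Lambda$ for $j<\tau$. Hence
\begin{equation}\label{eq:volterra}
\EX\big[\ell(M_k)^2\big]\le2^d\Lambda\lambda\sum_{j<k}\lambda\int\ell(R^{k-1-j}\chi_A)^2\,\Delta_j(A)\,\rmd\mu .
\end{equation}
For $j\ge k/2$ we use $\Delta_j(A)\le2\Omega/s_k$ and the first bound of Lemma~\ref{lem:smoothing}. For $j<k/2$ we use $\sum_j\lambda\Delta_j(A)\le\Omega$ and the second bound. This gives
\begin{equation}\label{eq:M1}
\EX\big[\ell(M_k)^2\big]\le C\lambda\,\Omega\,N_\ell(s_k)/s_k,\qquad k\le m .
\end{equation}

To bound $\Omega$, fix a cell $A'$ and take $\ell=\langle\cdot,\chi_{A'}\rangle_n$, for which $N_\ell\le1$. Then \eqref{eq:M1} gives $s_k\EX[\ell(M_k)^2]\le C\lambda\Omega$. Summing \eqref{eq:volterra} over $k$ gives
\[
\sum_{k<m}\lambda\,\EX\big[\ell(M_k)^2\big]\le C\lambda\int\Big(\sum_{i<m}\lambda\,\ell(R^i\chi_A)^2\Big)\Big(\sum_{j<m}\lambda\Delta_j(A)\Big)\rmd\mu\le C\lambda\Omega .
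\]
Since $r_k=R^k\varepsilon+u_k+M_k$ and $R$ is a self-adjoint contraction of $\mathbb R^n$, \eqref{eq:noise} implies
\[
\Delta_k(A')\le C/n+3\,\EX\big[\1_{\{k<\tau\}}\|u_k\|_n^2\big]+3\,\EX\big[\ell(M_k)^2\big].
\]
With \eqref{eq:ubound}, we obtain $\Omega\le C(1+s_m/n)+C\lambda\Omega$. As $\lambda\to0$, this yields $\Omega\le C(1+s_m/n)$. The same argument applies with any $k\le m$ in place of $m$ in the definition of $\Omega$. Therefore
\begin{equation}\label{eq:M2}
\EX\big[\ell(M_k)^2\big]\le C\lambda\,N_\ell(s_k)\Big(\frac1{s_k}+\frac1n\Big),\qquad k\le m .
\end{equation}
We apply this to evaluation at $x$ and integrate against $\P_n$ and Lebesgue measure. By Proposition~\ref{prop:design},
\begin{equation}\label{eq:M3}
\EX\big[\|M_k\|_n^2+\|M_k\|_2^2\big]\le C\lambda\,\nu(s_k)\Big(\frac1{s_k}+\frac1n\Big).
\end{equation}

\emph{Step 4. The stopping time is rarely reached.}
Since $R^2\le R$, we have $\|RM_k\|_n^2\le\|M_k\|_n^2-\lambda|M_k|^2$. Also $\E[\|W_k\|_n^2\mid\mathscr F_k]\le\Lambda|r_k|^2$ on $\mathcal G$. It follows that
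\[
\E[V_{k+1}\mid\mathscr F_k]\le V_k+\lambda s_k^{-3/5}\|M_k\|_n^2+2\Lambda\lambda^2s_k^{2/5}|r_k|^2\1_{\{k<\tau\}} .
\]
We sum up to $\tau\wedge m$ and use \eqref{eq:M3}, \eqref{eq:ubound} and \eqref{eq:small}:
\[
\EX[V_{\tau\wedge m}]\le C\lambda\sum_{k<m}\lambda s_k^{-3/5}\nu(s_k)\Big(\frac1{s_k}+\frac1n\Big)+C\lambda\le C\lambda .
\]
Here we used that $s^{-8/5}\nu(s)$ is integrable at infinity. By Markov's inequality, $\mathbb P(\mathcal G\cap\{\tau\le m\})\le C\lambda\to0$. We set $\mathcal B_n=\{\tau>m\}\subset\mathcal G$.

\emph{Step 5. Conclusion for $\lambda>0$.}
On $\mathcal B_n$ we have $h=-u_m-M_m$. By \eqref{eq:ubound}, \eqref{eq:N} and Proposition~\ref{prop:design}(i),
\begin{equation}\label{eq:ufinal}
\ell(u_m)^2\le CN_\ell(t)/t\ \text{ for all }\ell,\qquad\|u_m\|_2^2\le C/t .
\end{equation}
Since $t\le s_m\le2t$ and $N_\ell(s_m)\le2N_\ell(t)$, adding \eqref{eq:M2} and \eqref{eq:M3} proves \eqref{eq:lin1} and \eqref{eq:lin2}.

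\emph{Step 6. The case $\lambda=0$.}
Take $\mathcal B_n=\mathcal G$ and fix a sample in this event. Consider the Euler scheme $F_{k+1}=F_k+(t/m)(S+\Gamma_k)r_k$ with $m$ large. Its residual norm is nonincreasing, because $0\le S+\Gamma_k\le I$ on $\mathbb R^n$. Steps 1 and 2 apply with $W_k=0$, so that $M_k=0$ and $\tau=\infty$. Thus \eqref{eq:ufinal} holds for the whole remainder, with a constant independent of $m$.

The scores are quadratic forms in $r$ of norm at most one. Hence $r\mapsto\int\Pi_\xi r\,\varrho_r\,\rmd Q_0$ is locally Lipschitz from $\mathbb R^n$ to the bounded functions. As $m\to\infty$, the Euler schemes therefore converge uniformly on the cube to $\hat F$ and $Z$, and \eqref{eq:ufinal} passes to the limit.
\end{proof}

\subsubsection{Rates, limit laws and confidence sets}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
On $\mathcal A_n$, Propositions~\ref{prop:design} and~\ref{prop:weights} give
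\[
\EX\|Z\|_2^2\le\frac Cn\int N_x(t)\,\rmd x\le C\,\frac{\nu(t)}n .
\]
We add \eqref{eq:lin2} and recall that $\delta$ is arbitrary. If $t\nu(t)\asymp n$, then $1/t\asymp\nu(t)/n\asymp n^{-2/3}(\log n)^{2(q-1)/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Set $\zeta_i^0=1$ and $\hat F^0=\hat F-F^*$. For $0\le b\le B$, let $Z^b(x)=\langle w_x,\zeta^b\varepsilon\rangle_n$, where products of vectors are taken coordinatewise. Fix $\delta$ and the events $\mathcal B_n$ of Theorem~\ref{thm:linearization}. Since $\delta$ is arbitrary, it suffices to bound remainders on $\mathcal B_n$.

\emph{Step 1. Linearization of the reruns.}
Let $e_i=\1_{\mathcal B_n}\hat F^0(X_i)$. By \eqref{eq:lin1} and Propositions~\ref{prop:design} and~\ref{prop:weights}, on $\mathcal A_n$,
\begin{equation}\label{eq:e}
\EX[e_i^2]\le CN_{X_i}(t)\Big(\frac1t+\frac1n\Big)\le C(t^{-3\eta}+n^{-\eta}),\qquad\EX\|e\|_n^2\le C\nu(t)\Big(\frac1t+\frac1n\Big).
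\end{equation}
On $\mathcal B_n$, the responses of rerun $b\ge1$ equal $\varepsilon^b=\zeta^b(\1_{\mathcal B_n}\varepsilon-e)$. Given $\mathbf X$, the coordinates of $\varepsilon^b$ are orthogonal in $L^2$, with bounded second moments. Moreover $[\varepsilon^b]\le[\zeta^b\varepsilon]+\|e\|_n=o_{\mathbb P}(t^{-1/5})$, by \eqref{eq:e} and \eqref{eq:small}.

Thus $\varepsilon^b$ satisfies \eqref{eq:noise}, and Theorem~\ref{thm:linearization} applies to the rerun with regression function zero. On $\mathcal B_n$ we obtain
\begin{equation}\label{eq:rerun}
\hat F^b(x)=Z^b(x)-\langle w_x,\zeta^be\rangle_n+h^b(x),\qquad1\le b\le B,
\end{equation}
where $h^b$ satisfies the conclusions of that theorem. We also have $\hat F^0=Z^0+h^0$, with $h^0=h$.

\emph{Step 2. Proof of (i) and (ii).}
Let $x$ lie in a compact set $D\subset(0,1)^p$. Given $\mathbf X$, the vector $(Z^b(x))_{0\le b\le B}/\sigma_n(x)$ is a sum of $n$ independent centered vectors, and its covariance matrix is the identity. On $\mathcal A_n$, Proposition~\ref{prop:weights} bounds the sum of their third absolute moments by
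\[
C\,\frac{\max_i|w_x(X_i)|}{\sqrt n\,\|w_x\|_n}\le Cn^{-\eta/2}.
\]
So this vector converges in distribution to $\mathcal N(0,I_{B+1})$, uniformly in $x\in D$. By \eqref{eq:e}, the middle term of \eqref{eq:rerun} has conditional second moment $o(\nu(t)/n)$.

In case (i), \eqref{eq:lin1} gives $h^b(x)^2/\sigma_n^2(x)=O_{\mathbb P}(n/t+\lambda)=o_{\mathbb P}(1)$. In case (ii), $x$ lies in a suitable $D$ with probability as close to one as we wish. Since $x$ is independent of $h^b$ and has a bounded density, \eqref{eq:lin2} gives
\[
\frac{h^b(x)^2}{\sigma_n^2(x)}=O_{\mathbb P}\Big(\frac n{t\nu(t)}+\frac{\lambda n}t+\lambda\Big)=o_{\mathbb P}(1).
\]
In both cases $(\hat F^b(x))_{0\le b\le B}/\sigma_n(x)\xrightarrow{d}\mathcal N(0,I_{B+1})$. The claims follow by the continuous mapping theorem.

\emph{Step 3. Proof of (iii).}
Let $U_0=\sup_D|\hat F^0|$ and $a_n=\sqrt{n/\nu(t)}$. The last part of Theorem~\ref{thm:linearization} gives
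\[
a_n\sup_D|h^b|=O_{\mathbb P}(\sqrt{n/t})=o_{\mathbb P}(1/\sqrt{\log n}).
\]
For $v\in\mathbb R^n$, the function $x\mapsto\langle w_x,v\rangle_n$ is $\varphi(S)Sv$, whose norm in $\Hn$ is at most $t\|v\|_n$. On $\mathcal A_n$ it is $\kappa$-H\"older with constant $Ct\|v\|_n$, by Lemma~\ref{lem:Htilde}. For the linear terms we may therefore replace $D$ by a deterministic net $D_n\subset D$ with at most $n^C$ points, at a cost $O_{\mathbb P}(1/n)$.

On $\mathcal B_n$ we have $h(X_i)^2\le Ct^{-3\eta}$. On $\mathcal A_n$, each $Z(X_i)$ is conditionally sub-Gaussian with variance proxy $Cn^{-\eta}$. Thus $\max_i|e_i|=O_{\mathbb P}(n^{-\eta/2}\sqrt{\log n})$. Hoeffding's inequality for the signs and a union bound then give
\[
a_n\max_{x\in D_n}|\langle w_x,\zeta^be\rangle_n|=O_{\mathbb P}(n^{-\eta/2}\log n).
\]
Altogether,
\begin{equation}\label{eq:sup}
a_nU_b=a_n\max_{D_n}|Z^b|+o_{\mathbb P}(1/\sqrt{\log n}),\qquad0\le b\le B .
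\end{equation}

Condition on $\mathbf X$, on the event $\mathcal A_n$. We apply the Gaussian approximation to the vectors with coordinates $w_x(X_i)\zeta_i^b\varepsilon_i/\sqrt{\nu(t)}$, indexed by $x\in D_n$ and $0\le b\le B$. By Proposition~\ref{prop:weights}, its conditions hold with $b_n=Cn^{(1-\eta)/2}$, so the error tends to zero.

The Gaussian analogue consists of $B+1$ independent blocks with the same law. Let $H_n$ be the distribution function of the sup norm of one block. It is $C\sqrt{\log n}$-Lipschitz. By \eqref{eq:sup}, the variables $H_n(a_nU_b)$, $0\le b\le B$, therefore converge jointly to independent uniform variables. Since $H_n$ is nondecreasing and the limit has no ties, $\mathbb P(U_0\le U_{(k)})\to k/(B+1)$. The bound on $U_{(k)}$ follows from \eqref{eq:sup} and a sub-Gaussian union bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The Kullback--Leibler divergence between the samples with regression functions $f$ and $f'$ is $n\|f-f'\|_2^2/2$. We use the spaces $V_s$ of Lemma~\ref{lem:test} and a small constant $c_0>0$.

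(i) Choose $s$ with $s\nu(s)=n$. The ball $\{f\in V_s:\|f\|_2^2\le c_0/s\}$ lies in the unit ball of $\cS$. By a volume argument, it contains $2^{\dim V_s}$ points at mutual distances at least half its radius. Their pairwise divergences are at most $2c_0\nu(s)\le Cc_0\dim V_s$. By Fano's lemma, every estimator has squared error at least $c/s$, with probability at least $1/2$, at one of these points.

(ii) Take $s=n$ and the function $f\in V_n$ attached to $x$, scaled so that $\|f\|_2^2=c_0/n$. Then $\|f\|_{\cS}\le1$ and $f(x)^2\ge c\,\nu(n)/n$. By Pinsker's inequality, the laws of the sample under $0$ and $f$ are within $1/8$ in total variation. Under $F^*=0$, the interval therefore contains both $0$ and $f(x)$ with probability at least $3/8-o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:functional}]
Since $\hat F-F^*\in L_d^2$, we may assume $g=\mathcal P_dg$. Let $\ell(f)=\P[gf]$. Proposition~\ref{prop:design}(i) gives $N_\ell(t)\le C\|g\|_2^2$, so $\ell(h)=o_{\mathbb P}(n^{-1/2})$ by \eqref{eq:lin1}. It remains to show that $\|w_\ell-g\|_n\to0$ in probability.

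Take $g'\in\cS$ and let $\ell'=\langle g',\cdot\rangle_n$. By \eqref{eq:feature}, $\E\|(\P_n-\P)[g'\Phi]\|_T^2\le Cn^{-\eta}\|g'\|_2^2$. On $\mathcal A_n$ we have $\|f\|_T^2\le C(\|f\|_n^2+t^{-1}\|f\|_{\Hn}^2)$. Hence
\[
\|w_\ell-w_{\ell'}\|_n^2\le2N_{\ell-\ell'}(t)\le C\|g-g'\|_2^2+o_{\mathbb P}(1).
\]
Next, $w_{\ell'}=\varphi(S)Sg'$, and $a(1-a\varphi(a))^2\le1/t$ by \eqref{eq:filter}. So $\|w_{\ell'}-g'\|_n^2\le\|g'\|_{\Hn}^2/t=o_{\mathbb P}(1)$, by \eqref{eq:Fnorm}. Finally, $\|g-g'\|_n^2\le L\|g-g'\|_2^2+o_{\mathbb P}(1)$ by the law of large numbers. We conclude because $\cS$ is dense in $L_d^2$.
\end{proof}

\appendix

\section{Technical computations}\label{app}

\subsection{Smooth functions as mixtures of trees}

\begin{lemma}\label{lem:representation}
Let $\alpha>0$, $1\le|J|\le q$ and $\sigma\in\{0,1\}^J$. For $u\in(0,1)^J$, let $O(u)$ be the set of $x\in[0,1]^p$ such that, for $j\in J$, $x_j<u_j$ if $\sigma_j=0$ and $x_j\ge u_j$ if $\sigma_j=1$. Let $b(u)$ be the product of the $\mathrm{Beta}(\alpha,\alpha)$ densities of the $u_j$.
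\begin{enumerate}[(i)]
\item For integrable $\phi$, we can write $\int\phi(u)\1_{O(u)}\rmd u=\int\psi\1_A\,\rmd\mu$ with
\[
\int\psi^2\,\rmd\mu\le C\int\frac{\phi(u)^2}{b(u)}\,\rmd u,\qquad\int\psi^2|A|\,\rmd\mu\le C\int\frac{\phi(u)^2|O(u)|}{b(u)}\,\rmd u .
\]
\item Every $F\in\cS$ can be written $\int\psi\1_A\,\rmd\mu$ with $\int\psi^2|A|\,\rmd\mu\le C\|F\|_{\cS}^2$.
\item For every $\P$, the space $\cS\cap\mathcal H$ is dense in $L_d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) View $\sigma$ as a node at depth $|J|\le d$. With $Q_0$-probability $p^{-|J|}$, its ancestors cut the coordinates of $J$ in increasing order. On this event its cell is $O(u)$, where $u$ has density $b$. Give the value $\psi=p^{|J|}\phi(u)/b(u)$ to the leaves below $\sigma$ on this event, and put $\psi=0$ otherwise. The identity and the two bounds follow by integration.

(ii) In each coordinate,
\[
\int_{1/2}^x\phi(u)\,\rmd u=\int_{1/2}^1\phi(u)\1_{\{x\ge u\}}\,\rmd u-\int_0^{1/2}\phi(u)\1_{\{x<u\}}\,\rmd u .
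\]
So $F$ is a constant plus finitely many terms as in (i), with $|O(u)|=\prod_{j\in J}\min(u_j,1-u_j)$. For these terms, $|O(u)|/b(u)\le C\prod_{j\in J}(u_j(1-u_j))^{2-\alpha}$. A constant function is represented by a constant $\psi$.

(iii) Consider the products $\prod_{j\in J}g_j(x_j)$ with $|J|\le q$, where each $g_j$ is $C^1$ and constant near $0$ and near $1$. All their $\phi_{J'}$ are bounded, with compact support in the open cube. So they belong to $\cS$, and to $\mathcal H$ by (i). Their span approximates uniformly every continuous function of at most $d$ coordinates, hence it is dense in $L_d^2$.
\end{proof}

\subsection{Point evaluation in the space $\Ht$}

\begin{lemma}\label{lem:Htilde}
Let $\alpha>1$. There are $\kappa>0$ and $\eta\in(0,1/10]$ such that, for all $f\in\Ht$, $s\ge1$ and $x,x'\in[0,1]^p$,
\begin{gather*}
|f(x)-f(x')|\le C\|f\|_{\Ht}\,|x-x'|^\kappa,\\
f(x)^2\le C\min\big(s^{1-3\eta},\,\omega(x)\nu(s)\big)\big(\|f\|_2^2+s^{-1}\|f\|_{\Ht}^2\big).
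\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1. H\"older continuity.}
The Beta density is bounded, and each side of a cell is at least its volume. So, given the ancestors of a node $v$, its cut separates $x$ from $x'$ with probability at most $C|x-x'|/|A_v^\xi|$. By \eqref{eq:moments} with exponent one,
\[
\int|\1_A(x)-\1_A(x')|\,\rmd\mu\le C|x-x'| .
\]
Let $\gamma'=(\gamma+\alpha)/2$ and $2\kappa=1-\gamma/\gamma'$. The Cauchy--Schwarz and H\"older inequalities, with \eqref{eq:moments} for $\gamma'$, give
\[
|f(x)-f(x')|^2\le\|f\|_{\Ht}^2\int|A|^{-\gamma}|\1_A(x)-\1_A(x')|\,\rmd\mu\le C\|f\|_{\Ht}^2|x-x'|^{2\kappa}.
\]
Averaging over a subcube of side $a\le1$ that contains $x$, we get $f(x)^2\le C(a^{-p}\|f\|_2^2+a^{2\kappa}\|f\|_{\Ht}^2)$. The choice $a^{p+2\kappa}=1/s$ proves the bound with $s^{1-3\eta}$, where $3\eta=\min(3/10,\,2\kappa/(p+2\kappa))$.

\emph{Step 2. A one-dimensional inequality.}
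Let $(\mathsf P_k)_{k\ge0}$ be the orthonormal Legendre polynomials on $[0,1]$. They satisfy $-(u(1-u)\mathsf P_k')'=k(k+1)\mathsf P_k$. For a polynomial $g=\sum_kc_k\mathsf P_k$, put
\[
G(u)=\int_0^u(g-c_0)=-u(1-u)\sum_{k\ge1}\frac{c_k\mathsf P_k'(u)}{k(k+1)}.
\]
Integration by parts gives
\[
\int_0^1\frac{G(u)^2}{u(1-u)}\,\rmd u=\sum_{k\ge1}\frac{c_k^2}{k(k+1)} .
\]
Let $I$ be obtained from $[0,1]$ by at least one and at most $d$ independent Beta cuts, a prescribed side being kept each time. We claim that
\begin{equation}\label{eq:1d}
\E\Big[|I|^{-\gamma}\Big(\int_Ig\Big)^2\Big]\le C\sum_{k\ge0}\frac{c_k^2}{(1+k)^2}.
\end{equation}
By symmetry, assume that the first cut $U$ keeps the left side. Then $I=UI'$, where $I'$ has endpoints $a'<b'$, is independent of $U$, and satisfies $\E|I'|^{-\gamma}\le C$. We have
\[
\int_Ig=c_0|I|+G(Ub')-G(Ua').
\]
Since $\alpha>\gamma$ and $\alpha>1$, the density of $U$ at $v$, multiplied by $v^{-\gamma}$, is at most $C/v$. So for every $w\in[0,1]$,
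\[
\E\big[U^{-\gamma}G(Uw)^2\big]\le C\int_0^1G(vw)^2\,\frac{\rmd v}v\le C\int_0^1\frac{G(u)^2}u\,\rmd u .
\]
Conditioning on $I'$ and taking $w=a'$ and $w=b'$ proves \eqref{eq:1d}.

\emph{Step 3. Tensorization.}
For $\mathbf k\in\{0,1,2,\dots\}^p$, put $\mathsf P_{\mathbf k}(x)=\prod_j\mathsf P_{k_j}(x_j)$ and $\langle\mathbf k\rangle=\prod_j(1+k_j)$. Let $\mathcal K$ be the set of indices with at most $q$ nonzero entries.

Fix a leaf and condition on the coordinates cut by its ancestors. The sides of $A$ are then independent, and at most $q$ of them are cut. The quadratic form $g\mapsto\E[|A|^{-\gamma}(\int_Ag)^2]$ is thus a tensor product of $p$ nonnegative forms. Each factor satisfies \eqref{eq:1d} if its coordinate is cut, and equals $c_0^2$ otherwise. Inequalities between nonnegative forms pass to tensor products. Hence, for every polynomial $g=\sum c_{\mathbf k}\mathsf P_{\mathbf k}$,
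\[
\Big(\int fg\Big)^2\le\|f\|_{\Ht}^2\int|A|^{-\gamma}\Big(\int_Ag\Big)^2\rmd\mu\le C\|f\|_{\Ht}^2\sum_{\mathbf k\in\mathcal K}\frac{c_{\mathbf k}^2}{\langle\mathbf k\rangle^2}.
\]
By duality, the Legendre coefficients $f_{\mathbf k}$ vanish outside $\mathcal K$, and $\sum\langle\mathbf k\rangle^2f_{\mathbf k}^2\le C\|f\|_{\Ht}^2$.

\emph{Step 4. Conclusion.}
Bernstein's bound \citep[Theorem~7.3.3]{S75} states that $\mathsf P_k(u)^2\le C(u(1-u))^{-1/2}$. So $\mathsf P_{\mathbf k}(x)^2\le C\omega(x)$, and by the Cauchy--Schwarz inequality,
\[
\Big(\sum_{\mathbf k}|f_{\mathbf k}\mathsf P_{\mathbf k}(x)|\Big)^2\le C\omega(x)\big(\|f\|_2^2+s^{-1}\|f\|_{\Ht}^2\big)\sum_{\mathbf k\in\mathcal K}\frac1{1+\langle\mathbf k\rangle^2/s}.
\]
The number of $q$-tuples of positive integers with product at most $\sqrt s$ is of order $\nu(s)$. Splitting the last sum dyadically bounds it by $C\sum_{j\ge0}2^{-j}\nu(2^js)\le C\nu(s)$. In particular, the Legendre series converges locally uniformly on $(0,1)^p$. Its sum is $f$, since $f$ is continuous. This proves the bound with $\omega(x)\nu(s)$.
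\end{proof}

\subsection{Test functions}

\begin{lemma}\label{lem:test}
Let $D\subset(0,1)^p$ be compact and $s\ge1$. There is a linear space $V_s$ of dimension of order $\nu(s)$ on which
\[
\|f\|_{\mathcal H}^2+\|f\|_{\cS}^2\le Cs\|f\|_2^2 .
\]
For every $x\in D$, it contains a nonzero $f$ with $f(x)^2\ge c\,\nu(s)\|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $\vartheta:(0,1)\to[0,1]$ be smooth with compact support, and equal to one on $[1/4,3/4]$ and on the coordinate projections of $D$. The set
\[
\mathcal K_s=\Big\{\mathbf k\in\mathbb Z^q:\prod_{j\le q}(1+|k_j|)^2\le s\Big\}
\]
has cardinality of order $\nu(s)$. Let $V_s$ consist of the functions $f(z)=g(z)\prod_{j\le q}\vartheta(z_j)$, where $g$ is a real trigonometric polynomial in $z_1,\dots,z_q$ with frequencies in $4\pi\mathcal K_s$. Since $g$ has period $1/2$ in each variable, $\|f\|_2\asymp\|g\|_2$.

Let $\phi=\partial_1\cdots\partial_qf$. It is supported in a fixed compact subset of $(0,1)^q$. Leibniz's rule and Parseval's identity give $\|\phi\|_2^2\le Cs\|g\|_2^2$. Since $f(z)=\int\phi(u)\prod_{j\le q}\1_{\{z_j\ge u_j\}}\rmd u$, Lemma~\ref{lem:representation}(i) gives $\|f\|_{\mathcal H}\le C\|\phi\|_2$.

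Writing $\int_0^{z_j}=\int_0^{1/2}+\int_{1/2}^{z_j}$ shows that, for $J\subset\{1,\dots,q\}$, the component $\phi_J$ of $f$ is the integral of $\phi$ over $[0,1/2]$ in the remaining variables. The other components vanish. Hence $\|f\|_{\cS}\le C\|\phi\|_2$.

For the last claim, take $g(z)=\sum_{\mathbf k\in\mathcal K_s}\cos\big(4\pi\sum_{j\le q}k_j(z_j-x_j)\big)$. Then $f(x)=\|g\|_2^2=\operatorname{card}\mathcal K_s$.
\end{proof}

\end{document}
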